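\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Cad}{\mathcal{C}_{\mathrm{ad}}}
\newcommand{\phib}{\overline{\varphi}}
\newcommand{\mub}{\overline{\mu}}
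\newcommand{\sigmab}{\overline{\sigma}}
\newcommand{\wb}{\overline{w}}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\overline{v}}

\begin{document}

\begin{center}
{\LARGE\bfseries A short proof of the optimality conditions for a viscous non-local tumour growth model\par}
\vskip0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short and self-contained proof of Fornoni's first-order necessary optimality conditions for a viscous non-local Cahn--Hilliard model of tumour growth, with chemotaxis and a regular or singular potential.
Eliminating the chemical potential leaves an ordinary differential equation coupled with a heat equation.
The resolvent used in the elimination is a strict contraction in $L^\infty$, so a truncated Picard iteration yields existence and strict separation together.
The same iteration solves the adjoint system, and the optimality conditions follow from an $L^2$ Lipschitz estimate, without differentiating the control-to-state operator.
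The argument also removes the time regularity required of the radiotherapy control and the upper bound on the chemotaxis coefficient.
\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumour by a phase variable $\phi$, close to $1$ in tumour tissue and to $-1$ in healthy tissue, which interacts with a nutrient concentration $\sigma$.
When treatments enter as source terms, choosing a therapy becomes an optimal control problem.
We are concerned with the viscous non-local version of the model of \cite{HZO} studied by Fornoni in \cite{F}. On $Q_T=\Omega\times(0,T)$ it reads
\begin{align}
&\partial_t\phi=\Delta\mu+P(\phi)(\sigma+\chi(1-\phi)-\mu)-h(\phi)u,\label{s1}\\
&\mu=\tau\partial_t\phi+AF'(\phi)+Ba\phi-BJ*\phi-\chi\sigma,\label{s2}\\
&\partial_t\sigma=\Delta(\sigma-\chi\phi)-P(\phi)(\sigma+\chi(1-\phi)-\mu)+v,\label{s3}\\
&\partial_\n\mu=\partial_\n(\sigma-\chi\phi)=0\ \text{ on }\partial\Omega\times(0,T),\qquad
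\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0.\label{s4}
\end{align}
Here $\mu$ is the chemical potential, $\tau$ the viscosity, $\chi$ the chemotaxis coefficient and $P$ the proliferation rate.
The double-well potential $F$ may be polynomial or logarithmic. The non-local terms are $(J*\phi)(x)=\int_\Omega J(x-y)\phi(y)\,\de y$ and $a=J*1$.
The controls are a radiotherapy $u$, weighted by $h(\phi)$, and a chemotherapy $v$. They are selected through the following problem.

\medskip
\noindent(CP) \textit{Among the pairs $(u,v)$ in a given set $\Cad$, with $(\phi,\mu,\sigma)$ solving \eqref{s1}--\eqref{s4}, minimise}
\begin{align*}
\mathcal J(u,v)&=\frac12\int_\Omega\Big(\alpha_\Omega\abs{\phi(T)-\phi_\Omega}^2+\beta_\Omega\abs{\sigma(T)-\sigma_\Omega}^2\Big)\\
&\quad+\frac12\int_{Q_T}\Big(\alpha_Q\abs{\phi-\phi_Q}^2+\beta_Q\abs{\sigma-\sigma_Q}^2+\alpha_u\abs u^2+\beta_v\abs v^2\Big).
\end{align*}

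Well-posedness for related non-local systems was established in \cite{FLR} without viscosity, and in \cite{SS} with a different reaction term and a further relaxation.
The first-order necessary conditions for (CP) are the main result of \cite{F}, Theorem 4.8 there.
In that work $\Cad$ is defined by box constraints and by a bound on $u$ in $H^1(0,T;L^2(\Omega))$.
The proof starts from weak solutions, built by Yosida and Galerkin approximations. A time-differentiated energy estimate, which uses $\partial_tu$, then bounds $\mu$ and leads to the strict separation of $\phi$ from the singularities of $F'$. This is followed by $H^2$ estimates for solutions and for their differences, by the analysis of the linearised system, by Fr\'echet differentiability, and by energy estimates for the adjoint system.
The results of \cite{F} are used in \cite{DRST}, with the same constraint on $\partial_t u$, to study the local limit.
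In \cite{F2} that constraint is avoided through weighted maximal regularity, but for $\tau=\chi=0$ and regular potentials.

Our proof replaces this chain by three observations.
\begin{enumerate}[label=(\roman*)]
\item In terms of $\phi$ and $w=\sigma+\chi(1-\phi)$, one finds $\mu$ at each time by inverting $1+\tau P(\phi)-\tau\Delta$. Since $P\ge P_0>0$, the inverse has norm at most $(1+\tau P_0)^{-1}<1$ in $L^\infty$. The gap below $1$ absorbs the non-local, chemotactic and control terms, and so $\mu$ cannot push $\phi$ across a high level of $\abs{F'}$.
\item In terms of $z=p+\tau q+\chi r$ and $r$, the system for the adjoint variables $(p,q,r)$ is also an ordinary differential equation coupled with a heat equation through bounded operators.
\item The adjoint variables can be tested directly against the difference of two states, and an $L^2$ Lipschitz estimate makes the error negligible.
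\end{enumerate}

Several ingredients come from earlier work.
Treating a viscous diffusion equation as an ordinary differential equation in a function space, with invariant intervals, goes back at least to Novick-Cohen and Pego \cite{NP}.
The combinations $\sigma-\chi\phi$ and $p+\tau q$ appear in the estimates of \cite{F}. Testing with a positive part is the last step of the separation proofs in \cite{SS,F}, where $\mu$ has been bounded beforehand.
Observation (iii) is a known device in optimisation; see Ito, Kunisch and Peichl \cite{IKP}.
What we add is the use of the strict contraction in (i), which bounds $\mu$ and $F'(\phi)$ simultaneously, and the reduction of both systems to one fixed point lemma.

Section \ref{sec:prelim} contains the hypotheses and the linear tools.
Section \ref{sec:state} solves the state system.
Section \ref{sec:control} solves the adjoint system and proves the optimality conditions, Theorem \ref{thm:main}.
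No result of \cite{F} is used.

\section{Preliminaries}
\label{sec:prelim}

Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, let $T>0$, and set
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{y\in H^2(\Omega):\partial_\n y=0\}.
\]
We write $(\cdot,\cdot)$ and $\norm\cdot$ for the scalar product and norm of $H$ and of its powers, and $\norm\cdot_\infty$ for supremum norms.
Pointwise relations are understood almost everywhere.
The symbol $\Delta$ denotes the Neumann Laplacian from $V$ to $V^*$, so it includes the boundary condition. On $W$ one has $\norm y_{H^2(\Omega)}\le C(\norm y+\norm{\Delta y})$.
The space
\[
\E=H^1(0,T;V^*)\cap L^2(0,T;V)
\]
embeds in $C([0,T];H)$, and integration by parts in time is valid for any two of its elements.
We use two textbook facts, for which we refer to \cite{Brezis,LM,Ouhabaz}.
\begin{itemize}
\item \emph{Neumann problem.} Let $\tau>0$ and $b\in L^\infty(\Omega)$, with $b\ge b_0>0$. For $g\in H$ the equation $by-\tau\Delta y=g$ has a unique solution $y\in W$, and
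\begin{equation}\label{ell}
\norm y\le b_0^{-1}\norm g,\qquad\norm y_\infty\le b_0^{-1}\norm g_\infty.
\end{equation}
These bounds follow by testing with $y$ and with $(\pm y-b_0^{-1}\norm g_\infty)_+$.
\item \emph{Heat equation.} For $y_0\in H$ and $g\in L^2(0,T;H)$, the problem $\partial_ty-\Delta y=g$, $y(0)=y_0$, has a unique solution in $\E$, namely $y(t)=e^{t\Delta}y_0+\int_0^te^{(t-s)\Delta}g(s)\,\de s$. The operators $e^{t\Delta}$ have norm at most $1$ on $H$ and on $L^\infty(\Omega)$. Moreover,
\begin{equation}\label{heat}
y_0\in V\quad\Longrightarrow\quad y\in H^1(0,T;H)\cap C([0,T];V)\cap L^2(0,T;W).
\end{equation}
\end{itemize}

Our standing hypotheses are the following.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
\item\label{A1} $A,B,\tau>0$, $\chi\ge0$, and $J\in L^1_{\mathrm{loc}}(\R^N)$ is even.
\item\label{A2} $F\in C^2((-l,l))$ for some $l\in(0,+\infty]$, and $F'(s)\to\pm\infty$ as $s\to\pm l$.
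\item\label{A3} $P,h\in C^1(\R)$ are bounded, and $P\ge P_0$ for a constant $P_0>0$.
\item\label{A4} $\phi_0,\sigma_0\in L^\infty(\Omega)$ and $\norm{\phi_0}_\infty<l$.
\end{enumerate}

\begin{remark}\label{rem:hyp}
These all follow from the hypotheses of \cite[Theorem 4.8]{F}. In particular, it is assumed there that $AF'(s)-\chi^2s\to\pm\infty$ as $s\to\pm l$, which gives the limits in \ref{A2} because $\pm\chi^2s\ge0$ near $\pm l$.
We do not need the further conditions $a\ge0$ and $AF''+Ba\ge c_0>\chi^2$ of \cite{F}.
\end{remark}

Both the state and the adjoint state will come from this standard form of Picard's theorem.

\begin{lemma}\label{lem:picard}
Let $\Phi:(0,T)\times(H\times H)\to H\times H$ be measurable in the first variable and uniformly Lipschitz in the second, with $\Phi(\cdot,0)\in L^2(0,T;H\times H)$. For every $y_0\in H\times H$ there is a unique $y=(y_1,y_2)\in H^1(0,T;H)\times\E$ such that
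\[
\partial_ty_1=\Phi_1(t,y),\qquad\partial_ty_2-\Delta y_2=\Phi_2(t,y),\qquad y(0)=y_0.
\]
\end{lemma}

\begin{proof}
Put $S(t)=\operatorname{diag}(\mathrm{Id},e^{t\Delta})$. The problem is equivalent to the equation
\begin{equation}\label{duhamel}
y(t)=S(t)y_0+\int_0^tS(t-s)\Phi(s,y(s))\,\de s
\end{equation}
in $C([0,T];H\times H)$. If $\Lambda>0$ is a Lipschitz constant of $\Phi$, the right-hand side is a contraction with constant $1/2$ for the norm $\sup_te^{-2\Lambda t}\norm{y(t)}$.
\end{proof}

\section{Well-posedness and strict separation}
\label{sec:state}

Set
\[
w=\sigma+\chi(1-\phi),\qquad f(s)=AF'(s)+\chi^2,\qquad L\phi=Ba\phi-BJ*\phi-\chi^2\phi.
\]
By \ref{A1} and Young's convolution inequality, $L$ is bounded on $L^\infty(\Omega)$, and it is bounded and symmetric on $H$.
The system \eqref{s1}--\eqref{s4} becomes
\begin{align}
&\partial_t\phi-\Delta\mu-P(\phi)(w-\mu)+h(\phi)u=0,\label{w1}\\
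&\tau\partial_t\phi+f(\phi)+L\phi-\chi w-\mu=0,\label{w2}\\
&\partial_tw+\chi\partial_t\phi-\Delta w+P(\phi)(w-\mu)=v,\label{w3}
\end{align}
with $\phi(0)=\phi_0$ and $w(0)=w_0:=\sigma_0+\chi(1-\phi_0)$.

\begin{definition}\label{def:sol}
A \emph{solution} of the state system is a triple $(\phi,\mu,\sigma)$ that satisfies \eqref{w1}--\eqref{w3} and the initial conditions, with
\[
\phi\in H^1(0,T;H),\qquad\norm\phi_{L^\infty(Q_T)}<l,\qquad\mu\in L^2(0,T;W),\qquad w\in\E.
\]
\end{definition}

This class contains the separated strong solutions through which (CP) is defined in \cite{F}.

We now eliminate $\mu$. Let $\K_\phi=(1+\tau P(\phi)-\tau\Delta)^{-1}:H\to W$. By \eqref{ell},
\begin{equation}\label{theta}
\norm{\K_\phi g}\le\theta\norm g,\qquad\norm{\K_\phi g}_\infty\le\theta\norm g_\infty,\qquad\theta:=\frac1{1+\tau P_0}<1.
\end{equation}
Subtracting \eqref{w2} from $\tau$ times \eqref{w1}, we see that \eqref{w1}--\eqref{w3} is equivalent to
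\begin{align}
\mu&=\K_\phi\big[f(\phi)+L\phi+(\tau P(\phi)-\chi)w-\tau h(\phi)u\big],\label{mu}\\
\partial_t\phi&=G_1:=\tau^{-1}\big(\mu-L\phi+\chi w-f(\phi)\big),\label{G1}\\
\partial_tw-\Delta w&=G_2:=-\chi G_1-P(\phi)(w-\mu)+v.\label{G2}
\end{align}
These formulas define $\mu$ and $G=(G_1,G_2)$ as functions of $X=(\phi,w,u,v)$, where the four components lie in $H$ and $\norm\phi_\infty<l$.

\begin{lemma}\label{lem:lip}
Let $I\subset(-l,l)$ be a compact interval and $R>0$. There is a constant $C$ such that
\[
\norm{\mu(X_1)-\mu(X_2)}+\norm{G(X_1)-G(X_2)}\le C\norm{X_1-X_2}
\]
for all $X_i=(\phi_i,w_i,u_i,v_i)$ such that $\phi_1,\phi_2$ take values in $I$ and $\abs{w_2},\abs{u_2}\le R$.
\end{lemma}

\begin{proof}
Write $\mu_i=\mu(X_i)$, $P_i=P(\phi_i)$ and $h_i=h(\phi_i)$. By \eqref{theta}, $\norm{\mu_2}_\infty\le C$. Subtracting the elliptic equations for $\mu_1$ and $\mu_2$ gives
\begin{align*}
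\mu_1-\mu_2=\K_{\phi_1}\big[&f(\phi_1)-f(\phi_2)+L(\phi_1-\phi_2)+(\tau P_1-\chi)(w_1-w_2)\\
&+\tau(P_1-P_2)(w_2-\mu_2)-\tau h_1(u_1-u_2)-\tau(h_1-h_2)u_2\big].
\end{align*}
Since $f,P,h$ are Lipschitz on $I$, the estimate for $\mu$ follows from \eqref{theta}. It implies the estimate for $G_1$. For $G_2$, note that the two reaction terms differ by $P_1(w_1-w_2-\mu_1+\mu_2)+(P_1-P_2)(w_2-\mu_2)$.
\end{proof}

\begin{theorem}\label{thm:state}
Assume \ref{A1}--\ref{A4} and let $M>0$. For all $u,v\in L^\infty(Q_T)$ with $\abs u,\abs v\le M$, the state system has a unique solution. There are a compact interval $I_M\subset(-l,l)$ and a constant $C_M$, independent of such controls, for which
\begin{equation}\label{bounds}
\phi\in I_M,\qquad\abs w+\abs\mu+\abs{\partial_t\phi}\le C_M\qquad\text{in }Q_T.
\end{equation}
The solutions corresponding to two such pairs of controls satisfy
\begin{equation}\label{stab}
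\sup_{[0,T]}\norm{(\phi_1-\phi_2,w_1-w_2)}+\norm{\mu_1-\mu_2}_{L^2(Q_T)}\le C_M\norm{(u_1-u_2,v_1-v_2)}_{L^2(Q_T)^2}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: pointwise bounds for $G$.} Define
\[
c=\norm L_{\mathcal L(L^\infty(\Omega))}+\chi+\tau\norm P_\infty+\tau\norm h_\infty,\qquad\kappa=\frac{2c}{1-\theta}.
\]
Suppose that, for some $R>0$, an argument $X$ of $G$ satisfies
\begin{equation}\label{box}
\abs\phi,\abs w,\abs u,\abs v\le R,\qquad\abs{f(\phi)}\le\kappa R.
\end{equation}
Then \eqref{theta} and \eqref{mu} give $\abs\mu\le\theta(\kappa+c)R\le(\kappa-c)R$, and therefore
\begin{equation}\label{key}
\abs{\tau G_1+f(\phi)}=\abs{\mu-L\phi+\chi w}\le\kappa R.
\end{equation}
In particular,
\begin{equation}\label{speed}
\abs{G_1},\abs{G_2}\le c_1R,\qquad c_1:=2(1+\chi)\kappa/\tau+(1+\kappa)\norm P_\infty+1.
\end{equation}
Fix an integer $n\ge2c_1T$ and put $\delta=T/n$. This time step depends neither on $R$ nor on the initial data.

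\smallskip
\emph{Step 2: existence on $[0,\delta]$.} Let $\abs{\phi_0}\le s_0<l$ and $\abs{w_0}\le R_0$. By \ref{A2} we can choose $R\ge\max\{2s_0,2R_0,M\}$ so large that
\[
f>-\kappa R\ \text{ on }[-s_0,l),\qquad f<\kappa R\ \text{ on }(-l,s_0].
\]
Let $s_+$ be the smallest root of $f=\kappa R$ and $s_-$ the largest root of $f=-\kappa R$. They exist by \ref{A2}, and
\[
s_-<-s_0\le s_0<s_+,\qquad\abs f\le\kappa R\ \text{ on }[s_-,s_+].
\]
Denote by $\hat\phi$ the pointwise projection of $\phi$ onto $I=[s_-,s_+]\cap[-R,R]$, and by $\hat w$ that of $w$ onto $[-R,R]$.
By Lemma \ref{lem:lip}, we may apply Lemma \ref{lem:picard} on $[0,\delta]$ to
\[
\Phi(t,\phi,w)=G\big(\hat\phi,\hat w,u(t),v(t)\big),
\]
with initial value $(\phi_0,w_0)$. We claim that the resulting solution $(\phi,w)$ is unchanged by the projections.

The argument $(\hat\phi,\hat w,u,v)$ always satisfies \eqref{box}. Thus \eqref{duhamel} and \eqref{speed} give
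\[
\abs\phi,\abs w\le R/2+c_1R\delta\le R.
\]
At points where $\phi>s_+$ we consequently have $s_+<R$, so $\hat\phi=s_+$ and $f(\hat\phi)=\kappa R$. There \eqref{key} gives $\partial_t\phi\le0$. Hence
\[
\frac12\frac{\de}{\de t}\norm{(\phi-s_+)_+}^2=\big(\partial_t\phi,(\phi-s_+)_+\big)\le0,
\]
and $\phi\le s_+$ because $\phi_0\le s_+$. Symmetrically, $\phi\ge s_-$. This proves the claim, so \eqref{mu}--\eqref{G2} hold on $[0,\delta]$.
Step 1 bounds $\mu$ and $\partial_t\phi$. Then \eqref{w1} bounds $\Delta\mu$, whence $\mu\in L^\infty(0,\delta;W)$.

\smallskip
\emph{Step 3: existence on $[0,T]$.} The pair $(\phi(\delta),w(\delta))$ is again an admissible initial value for Step 2, with $s_0$ replaced by $\max_{s\in I}\abs s<l$ and $R_0$ by $R$. After $n$ applications of Step 2 we have a solution on $[0,T]$. All choices depend on the controls only through $M$, which proves \eqref{bounds}.

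\smallskip
\emph{Step 4: uniqueness and stability.} Let the index $2$ refer to a solution just constructed and the index $1$ to any solution with the same initial data. Choose a compact interval in $(-l,l)$ containing the values of $\phi_1$ and $\phi_2$. By Duhamel's formula and Lemma \ref{lem:lip}, the difference $y=(\phi_1-\phi_2,w_1-w_2)$ satisfies
\[
\norm{y(t)}\le C\int_0^t\big(\norm y+\norm{u_1-u_2}+\norm{v_1-v_2}\big)\,\de s.
\]
For equal controls, Gronwall's lemma and \eqref{mu} give uniqueness. We may therefore always use the interval $I_M$, and \eqref{stab} follows from Gronwall's lemma and Lemma \ref{lem:lip}.
\end{proof}

\begin{remark}
Theorem \ref{thm:state} fails if one only assumes $P\ge0$. For $l=1$, $P\equiv0$ and $h\equiv u\equiv1$, the mean of $\phi$ decreases at unit speed, so no solution exists when $T\ge2$.
\end{remark}

The proof of the optimality conditions needs nothing more about the state. For completeness, we check that smoother data give the strong solutions of \cite{F}. Consider the additional hypothesis
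\begin{enumerate}[label=\textbf{B\arabic*.},ref=\textbf{B\arabic*}]
\item\label{B1} $N\le3$, $F\in C^4((-l,l))$, $\phi_0\in H^2(\Omega)$, $\sigma_0\in V$, and $\psi\mapsto J*\psi$ is bounded from $H$ to $H^2(\Omega)$.
\end{enumerate}
It holds in the setting of \cite{F}. The kernels there either belong to $W^{2,1}_{\mathrm{loc}}(\R^N)$ or are admissible in the sense of \cite{BRB}, and the last condition follows from Young's inequality or from \cite[Lemma 2]{BRB}, respectively.

\begin{proposition}\label{prop:reg}
If \ref{B1} also holds, the solution of Theorem \ref{thm:state} satisfies
\begin{gather*}
\phi\in W^{1,\infty}(0,T;H)\cap H^1(0,T;H^2(\Omega)),\qquad\mu\in L^\infty(0,T;W),\\
\sigma\in H^1(0,T;H)\cap C([0,T];V)\cap L^2(0,T;H^2(\Omega)).
\end{gather*}
\end{proposition}

\begin{proof}
We already know that $\partial_t\phi$ is bounded and that $\mu\in L^\infty(0,T;W)$, and \eqref{heat} applies to $w$. It remains to show that $\phi\in H^1(0,T;H^2(\Omega))$.
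Modify $f$ outside $I_M$ so that $f\in C_c^3(\R)$. As $H^2(\Omega)$ is an algebra embedded in $L^\infty(\Omega)\cap W^{1,4}(\Omega)$, the map $\psi\mapsto f(\psi)+L\psi$ is Lipschitz on bounded subsets of $H^2(\Omega)$. Hence the equation
\[
\tau\psi'+f(\psi)+L\psi=\mu+\chi w\in L^2(0,T;H^2(\Omega)),\qquad\psi(0)=\phi_0,
\]
has a maximal solution with values in $H^2(\Omega)$. The same map is Lipschitz on $H$, so this solution coincides with $\phi$. Since $\phi$ is bounded, the Gagliardo--Nirenberg inequality $\norm{\nabla\phi}_{L^4(\Omega)}^2\le C\norm\phi_\infty\norm\phi_{H^2(\Omega)}$ gives $\norm{f(\phi)}_{H^2(\Omega)}\le C(1+\norm\phi_{H^2(\Omega)})$. Gronwall's lemma now excludes blow-up, and the equation gives $\partial_t\phi\in L^2(0,T;H^2(\Omega))$.
\end{proof}

\section{Optimal control problem}
\label{sec:control}

For (CP) we assume the following.
\begin{enumerate}[label=\textbf{C\arabic*.},ref=\textbf{C\arabic*}]
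\item\label{C1} The six weights in $\mathcal J$ are non-negative, $\phi_\Omega,\sigma_\Omega\in H$ and $\phi_Q,\sigma_Q\in L^2(Q_T)$.
\item\label{C2} $\Cad$ is a non-empty, bounded and convex subset of $L^\infty(Q_T)^2$.
\end{enumerate}
By Theorem \ref{thm:state}, $\mathcal J$ is well defined on $\Cad$. The case treated in \cite{F} is $\sigma_\Omega\in V$ and
\begin{equation}\label{Fad}
\Cad=\big\{(u,v):u_{\min}\le u\le u_{\max},\ v_{\min}\le v\le v_{\max},\ \norm u_{H^1(0,T;H)}\le M_1\big\},
\end{equation}
where the four thresholds belong to $L^\infty(Q_T)$ and $M_1>0$.

\subsection{Adjoint system}

Fix $(\ub,\vb)\in\Cad$, let $(\phib,\mub,\sigmab)$ be its state, and put $\wb=\sigmab+\chi(1-\phib)$ and
\begin{align*}
g_1&=\alpha_Q(\phib-\phi_Q),&g_2&=\beta_Q(\sigmab-\sigma_Q),\\
g_3&=\alpha_\Omega(\phib(T)-\phi_\Omega),&g_4&=\beta_\Omega(\sigmab(T)-\sigma_\Omega).
\end{align*}
The adjoint system of \cite{F}, with homogeneous Neumann conditions for $p$ and $r$, is
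\begin{align}
&-\partial_t(p+\tau q)+AF''(\phib)q+Baq-BJ*q+\chi\Delta r+\chi P(\phib)(p-r)\notag\\
&\qquad-P'(\phib)(\wb-\mub)(p-r)+h'(\phib)\ub p=g_1,\label{a1}\\
&-q-\Delta p+P(\phib)(p-r)=0,\label{a2}\\
&-\partial_tr-\Delta r-\chi q-P(\phib)(p-r)=g_2,\label{a3}\\
&(p+\tau q)(T)=g_3,\qquad r(T)=g_4.\label{a4}
\end{align}
Equations \eqref{a1} and \eqref{a3} are understood in $L^2(0,T;V^*)$.

\begin{theorem}\label{thm:adj}
Under \ref{A1}--\ref{A4} and \ref{C1}--\ref{C2}, the system \eqref{a1}--\eqref{a4} has a unique solution with
\[
p\in L^2(0,T;W),\qquad q\in L^2(0,T;H),\qquad r\in\E,\qquad p+\tau q\in H^1(0,T;V^*).
\]
Moreover, $z:=p+\tau q+\chi r\in H^1(0,T;H)$. If \ref{B1} holds and $\sigma_\Omega\in V$, the solution is strong: $r$ has the regularity in \eqref{heat} and $p+\tau q\in H^1(0,T;H)$.
\end{theorem}

\begin{proof}
Adding $\chi$ times \eqref{a3} to \eqref{a1} cancels $\Delta r$. Thus \eqref{a1} and its final condition can be replaced by
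\begin{equation}\label{z}
\begin{gathered}
-\partial_tz+f'(\phib)q+Lq-P'(\phib)(\wb-\mub)(p-r)+h'(\phib)\ub p=g_1+\chi g_2,\\
z(T)=g_3+\chi g_4.
\end{gathered}
\end{equation}
All coefficients are bounded by \eqref{bounds}, so any solution has $z\in H^1(0,T;H)$.
Next, \eqref{a2} and the definition of $z$ are together equivalent to
\begin{equation}\label{pq}
p=\K_{\phib}\big[z+(\tau P(\phib)-\chi)r\big],\qquad q=\tau^{-1}(z-p-\chi r).
\end{equation}
By \eqref{theta}, the linear map $(z,r)\mapsto(p,q)$ is bounded on $H\times H$, uniformly in $t$. It is measurable in $t$, because the bound on $\partial_t\phib$ and the identity $\K_{\phi_1}-\K_{\phi_2}=\tau\K_{\phi_1}(P(\phi_2)-P(\phi_1))\K_{\phi_2}$ make $t\mapsto\K_{\phib(t)}$ continuous in $\mathcal L(H)$.

Insert \eqref{pq} in \eqref{z} and \eqref{a3}, and reverse time. Lemma \ref{lem:picard} yields a unique $(z,r)\in H^1(0,T;H)\times\E$. The regularity of $p$ and $q$ follows from \eqref{pq} and \eqref{a2}, and that of $p+\tau q$ from $p+\tau q=z-\chi r$.
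Under the additional hypotheses, Proposition \ref{prop:reg} gives $g_4\in V$, and \eqref{heat} applies to $r$.
\end{proof}

\subsection{First-order necessary conditions}

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A4} and \ref{C1}--\ref{C2}. Let $(\ub,\vb)\in\Cad$ be optimal for \emph{(CP)}, with state $(\phib,\mub,\sigmab)$, and let $(p,q,r)$ solve \eqref{a1}--\eqref{a4}. Then
\begin{equation}\label{vi}
\int_{Q_T}\big(\alpha_u\ub-h(\phib)p\big)(u-\ub)+\int_{Q_T}(\beta_v\vb+r)(v-\vb)\ge0\qquad\text{for all }(u,v)\in\Cad.
\end{equation}
\end{theorem}

\begin{proof}
Fix $(u,v)\in\Cad$. For $\eps\in(0,1]$ let $(\phi,\mu,\sigma)$ be the state of
\[
(u_\eps,v_\eps)=(\ub,\vb)+\eps(u-\ub,v-\vb)\in\Cad.
\]
Put $\xi=\phi-\phib$, $\eta=\mu-\mub$ and $\omega=w-\wb$, so that $\sigma-\sigmab=\omega+\chi\xi$. By \eqref{stab},
\begin{equation}\label{Oeps}
\sup_{[0,T]}\norm{(\xi,\omega)}+\norm\eta_{L^2(Q_T)}\le C\eps.
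\end{equation}
Expanding the squares in $\mathcal J$ therefore gives
\begin{equation}\label{cost}
0\le\mathcal J(u_\eps,v_\eps)-\mathcal J(\ub,\vb)=\ell_\eps+\eps\int_{Q_T}\big(\alpha_u\ub(u-\ub)+\beta_v\vb(v-\vb)\big)+O(\eps^2),
\end{equation}
where
\[
\ell_\eps=(g_3+\chi g_4,\xi(T))+(g_4,\omega(T))+\int_{Q_T}\big((g_1+\chi g_2)\xi+g_2\omega\big).
\]

To compute $\ell_\eps$, subtract the two copies of \eqref{w1}--\eqref{w3}:
\begin{equation}\label{diff}
\begin{aligned}
&\partial_t\xi-\Delta\eta-D_2+D_3=0,\\
&\tau\partial_t\xi+D_1+L\xi-\chi\omega-\eta=0,\\
&\partial_t\omega+\chi\partial_t\xi-\Delta\omega+D_2=\eps(v-\vb),
\end{aligned}
\end{equation}
with $\xi(0)=\omega(0)=0$. The increments $D_i$ and their Taylor remainders $e_i$ are defined by
\begin{align*}
D_1&:=f(\phi)-f(\phib)=f'(\phib)\xi+e_1,\\
D_2&:=P(\phi)(w-\mu)-P(\phib)(\wb-\mub)=P'(\phib)(\wb-\mub)\xi+P(\phib)(\omega-\eta)+e_2,\\
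D_3&:=h(\phi)u_\eps-h(\phib)\ub=h'(\phib)\ub\xi+\eps h(\phib)(u-\ub)+e_3.
\end{align*}
Test the three equations in \eqref{diff} with $p$, $q$ and $r$, respectively, add them and integrate over $(0,T)$. The time derivatives contribute
\begin{align*}
\int_0^T\big((\partial_t\xi,z)+\langle\partial_t\omega,r\rangle\big)\,\de t
&=(z(T),\xi(T))+(r(T),\omega(T))\\
&\quad-\int_0^T\big((\partial_tz,\xi)+\langle\partial_tr,\omega\rangle\big)\,\de t,
\end{align*}
since $\xi,z\in H^1(0,T;H)$ and $\omega,r\in\E$. By the symmetry of $\Delta$ and $L$, the expressions multiplying $\xi$, $\eta$ and $\omega$ are then the left-hand sides of \eqref{z}, \eqref{a2} and \eqref{a3}, in this order. Together with the terms at time $T$ they sum to $\ell_\eps$. Hence
\begin{equation}\label{dual}
\ell_\eps=\eps\int_{Q_T}\big(r(v-\vb)-h(\phib)p(u-\ub)\big)-\int_{Q_T}\big(e_1q-e_2(p-r)+e_3p\big).
\end{equation}

It remains to show that the last integral is $o(\eps)$. By \eqref{bounds}, the values of $(\phi,w,\mu,u_\eps)$ and $(\phib,\wb,\mub,\ub)$ lie in a compact box in $(-l,l)\times\R^3$ that does not depend on $\eps$. On this box the three non-linearities have uniformly continuous gradients. Thus
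\[
\abs{e_i}\le m(d_\eps)\,d_\eps,\qquad d_\eps:=\abs\xi+\abs\omega+\abs\eta+\eps\abs{u-\ub},
\]
for a fixed bounded non-decreasing function $m$ with $m(0^+)=0$. By \eqref{Oeps}, $\norm{d_\eps}_{L^2(Q_T)}\le C\eps$, and in particular $m(d_\eps)\to0$ in measure. The last integral in \eqref{dual} is therefore at most
\[
C\eps\,\norm[\big]{m(d_\eps)(\abs p+\abs q+\abs r)}_{L^2(Q_T)}=o(\eps)
\]
in absolute value, by the Cauchy--Schwarz inequality and dominated convergence.
Insert \eqref{dual} in \eqref{cost}, divide by $\eps$ and let $\eps\to0$ to obtain \eqref{vi}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 4.8]{F}. The hypotheses of that theorem imply ours, by Remark \ref{rem:hyp} and because the set \eqref{Fad} is bounded and convex. Under them, Proposition \ref{prop:reg} and Theorem \ref{thm:adj} show that our state and adjoint state are strong solutions in the sense of \cite{F}, and by uniqueness there are no others.
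\end{remark}

\begin{remark}
The bound on $\norm u_{H^1(0,T;H)}$ may now be dropped from \eqref{Fad}, even for singular potentials and any $\chi\ge0$. For pure box constraints and $\alpha_u,\beta_v>0$, inequality \eqref{vi} gives a pointwise formula for both optimal therapies:
\[
\ub=\min\big\{u_{\max},\max\{u_{\min},\alpha_u^{-1}h(\phib)p\}\big\},\qquad
\vb=\min\big\{v_{\max},\max\{v_{\min},-\beta_v^{-1}r\}\big\}.
\]
\end{remark}

\end{document}
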